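\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newcommand\gr{\operatorname{Gr}}
\newcommand\grv{\operatorname{Gr}(V)}
\newcommand\res{\operatorname{Res}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Det{\operatorname{Det}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\M{{\mathcal M}}
\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}
\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cK{{\mathcal K}}
\newcommand\cO{{\mathcal O}}
\newcommand\fa{{\mathfrak a}}
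\newcommand\fg{{\mathfrak g}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fr{{\mathfrak r}}

\begin{document}

\title[Virasoro invariant equations]
{Virasoro invariant equations \\ in the infinite Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse of the Virasoro uniformization of the moduli of curves.
For $j\neq0,\frac12,1$, the Virasoro orbit of a point of the infinite
Grassmannian of $j$-differentials fails to be Zariski dense in its connected
component if and only if the point is commensurable with the Krichever point
of a line bundle on an algebraic curve. Thus any non-trivial polynomial
equation for tau functions that persists along the Virasoro flows produces a
curve. We also prove the corresponding theorem for the three remaining weights,
in which the flows preserve a bilinear form. It is applied to Jacobian and Prym
loci and to the problem of extending the Mumford form to infinite genus.
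\end{abstract}

\maketitle

\setcounter{tocdepth}1
\tableofcontents

\section{Introduction}

Mu\~noz Porras and Plaza Mart\'{\i}n (\cite{MP1}) computed the equations of the
moduli space $\M_\infty$ of triples $(C,p,\phi)$ inside the infinite
Grassmannian $\grv$ of $V=k((z))$. These equations say that a subspace is a
subalgebra, so they are preserved by the Lie algebra $k((z))\partial_z$. On the
locus of smooth curves this action is infinitesimally transitive. This is the
Virasoro uniformization, suggested by Manin (\cite{Ma}) and established in
\cite{K,BS,ADKP}; see \cite{MP2} for its formulation with formal groups. Here
we ask which other systems of polynomial equations have the same symmetry. The
answer, given in \S6, is that all of them come from algebraic curves, apart
from those produced by linear algebra in three special weights.

We work over an algebraically closed field $k$ of characteristic zero. For each
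$j\in k$, the vector fields act on $V$ as on $j$-differentials, and a rational
point $U$ of a connected component $\gr^n(V)$ gives closed immersions:
$$\{U\}\hookrightarrow Z_j(U)\hookrightarrow\gr^n(V)$$
where $Z_j(U)$ is the Zariski closure of the orbit of $U$. We say that $U$ has
\emph{finite genus} if, up to finite dimensional subspaces, it is the space of
sections of a line bundle on $C-p$ for a complete curve $C$. For
$j\neq0,\frac12,1$ we prove (Theorems \ref{thm:main} and \ref{thm:orbit}):
$$Z_j(U)\neq\gr^n(V)\quad\iff\quad U\text{ has finite genus.}$$
For $j=\frac12$ the flows lie in an orthogonal Lie algebra, and for $j=0,1$ in
one of symplectic type. In these cases $Z_j(U)$ is the closure of the orbit of
that larger Lie algebra unless, once again, $U$ comes from a curve.

Two flows are enough. If a tau function satisfies one polynomial equation that
is not an identity for all tau functions of the same index, and the equation
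persists along $\partial_z$ and $z^{-1}\partial_z$, then the tau function has
finite genus (Corollary \ref{cor:tau}, for $j\neq0,\frac12,1$). In weight $0$,
the space $\M_\infty$ lies in an isotropic Grassmannian, and every smaller
invariant subvariety of this Grassmannian is of Jacobian or Prym type
(Corollary \ref{cor:prym}).

Mulase (\cite{Mul}) and Shiota (\cite{Sh}) recognize curves from the finite
dimensionality of an orbit of the KP flows, and \cite{MP1} recognizes them from
a prescribed system of equations. Our hypothesis is only that some equation
holds along the orbit. The closest result of this kind that we know is the
theorem of Petukhov and Sierra (\cite{PS}) on the coadjoint representation of
the Witt algebra, where the functionals with non-dense orbit are those
supported at finitely many points. We use the same notion of orbit closure.

The Grassmannian, or some locus in it, has often been proposed as a universal
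moduli space for string theory, to which the Mumford form should extend (see
\cite{Mo,MV} and the discussion in \cite{MP2}). Corollary \ref{cor:mumford}
shows that an algebraic and Virasoro invariant extension can exist only where
the space of quadratic differentials has finite genus.

Notation and a criterion for finite genus are given in \S2. The next three
sections study the generic point of an invariant subscheme. In \S3 we show that
one equation forces the Szeg\H o kernel to be a quotient of two kernels of
finite rank. In \S4 we show that the tangent hyperplanes of the variety
parametrized by $U$ vanish to second order along the poles of this quotient.
It follows in \S5 that the Gauss map of that variety has rank one, and its
image is the curve we are looking for. The main results are deduced in \S6.

\section{Virasoro Flows on the Infinite Grassmannian}

\subsection{Coordinates and vector fields}\label{subsect:coord}

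We use the scheme $\grv$ of \cite[\S2]{MP1}. Its points with values in a field
$K$ are the subspaces $U\subset K((z))$ whose set of orders:
$$I=\{\ord u \mid u\in U,\ u\neq0\}$$
is bounded above and contains all sufficiently negative integers. An inclusion
between two points has finite codimension. We write $\partial u=u'=du/dz$ and:
$$U_n:=U\cap z^{-n}K[[z]],\qquad \langle u,v\rangle:=\res_{z=0}uv\,dz$$
The map $U\mapsto U^\perp$ is an automorphism of $\grv$ (\cite[\S5]{MP1}).

For a set $I$ as above, let $H_I$ be the space of series involving only the
$z^s$ with $s\notin I$. The complements of $H_I$ form an open subscheme
$\gr_I=\operatorname{Spec}k[a_{is}]$ ($i\in I$, $s\notin I$). It is dense in
its connected component and contains the points whose set of orders is $I$.
Over $\gr_I$, the modules $U$ and $U^\perp$ have the bases:
$$u_i=z^i+\sum_{s\notin I}a_{is}z^s,\qquad
v_s=z^{-s-1}-\sum_{i\in I}a_{is}z^{-i-1}$$
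Let $\Pi$ be the projection onto $U$ along $H_I$.

A continuous linear operator $X$ of $V$ induces a vector field on $\grv$. We
denote its opposite by $D_X$, so that
$D_Xa_{is}=-\langle Xu_i,v_s\rangle$. If $D_X$ acts on series coefficientwise,
this reads:
\begin{equation}\label{eq:field}
(D_X+X)\,u_i=\Pi(Xu_i)
\end{equation}
Thus $D_X+X$ preserves $U$, and $D_X-X^*$ preserves $U^\perp$, where $X^*$ is
the adjoint operator. A closed subscheme is \emph{invariant} under $X$ if its
ideal is stable under $D_X$. For an integral subscheme this may be checked in
any one chart that meets it.

Given a set of operators and a rational point $U\in\gr_I$, consider the
functions that vanish at $U$ together with all their iterated derivatives. They
form the largest stable ideal contained in the maximal ideal of $U$, and this
ideal is prime (\cite[3.3.2]{D}). The closure in $\grv$ of its zero scheme is
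called the \emph{closure of the orbit} of $U$. It is the smallest invariant
closed subscheme containing $U$. The same definitions apply to products of
Grassmannians.

To a function $Q$ on $\gr_I$ we attach its differential:
$$\nu_Q:=\sum_{i,s}\frac{\partial Q}{\partial a_{is}}\,u_i\otimes v_s
\,\in\,U\otimes U^\perp$$
Setting $\langle X,u\otimes v\rangle:=\langle Xu,v\rangle$, we have:
\begin{equation}\label{eq:conormal}
D_XQ=-\langle X,\nu_Q\rangle
\end{equation}

\subsection{Weights}

For $m\in\Z$ and $j\in k$ put:
$$\xi_m:=z^{1-m},\qquad \ell^j_m:=\xi_m\partial+j\xi_m'$$
Then $\ell^j_mz^i=(i+j(1-m))z^{i-m}$, and:
$$[\ell^j_m,\ell^j_n]=(m-n)\ell^j_{m+n},\qquad
(\ell^j_m)^*=-\ell^{1-j}_m,\qquad \partial\,\ell^0_m=\ell^1_m\partial$$
The corresponding vector fields are the \emph{Virasoro flows of weight $j$},
and $Z_j(U)$ denotes the closure of the orbit of $U$ under all of them. They
lift to the determinant bundle and act on the Pl\"ucker coordinates as the
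Virasoro algebra with central charge $c_j=-2(6j^2-6j+1)$
(\cite{ADKP,BS,MP2}). Note that $c_j=c_{j'}$ if and only if $j'=j$ or $j'=1-j$.

\begin{defn}
The Lie algebra $\fg_j$ consists of all continuous operators of $V$ if
$j\neq0,\frac12,1$. In the remaining cases:
$$\fg_{1/2}=\{X\mid X^*=-X\},\quad \fg_0=\{Y\partial\mid Y^*=Y\},\quad
\fg_1=\{\partial Y\mid Y^*=Y\}$$
A tensor $\nu\in K((z))\otimes_KK((z))$ is trivial in weight $j$ if
$\langle X,\nu\rangle=0$ for all $X\in\fg_j$.
\end{defn}

Each $\ell^j_m$ lies in $\fg_j$. The automorphism $U\mapsto U^\perp$ exchanges
the flows of weights $j$ and $1-j$, as well as $\fg_j$ and $\fg_{1-j}$.

We write $u\otimes v$ as a kernel $u(x)v(y)$ and put $\nu^t(x,y)=\nu(y,x)$.
Subscripts $x,y$ denote partial derivatives, and $\nu^t_x$ means
$\partial_x(\nu^t)$. Testing on operators of finite rank, one finds that $\nu$
is trivial precisely when:
\begin{itemize}
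\item $\nu=0$, for $j\neq0,\frac12,1$;
\item $\nu$ is symmetric, for $j=\frac12$;
\item $\nu_x$ is antisymmetric, for $j=0$;
\item $\nu_y$ is antisymmetric, for $j=1$.
\end{itemize}

\subsection{Points of finite genus}

Two subspaces are commensurable if their intersection has finite codimension in
both. For a smooth complete curve $C$, a point $p\in C$ and an isomorphism
$\phi$ of the completed local field at $p$ with $k((z))$, let
$A=\phi(H^0(C-p,\cO_C))$ be the corresponding point of $\M_\infty$.

\begin{defn}\label{defn:genus}
A rational point $U\in\grv$ has finite genus if it is commensurable with
$h\cdot A$, for some such $A$ and some $h\in k((z))^*$.

It is algebro-geometric of weight $j$ if it has finite genus, or $j=0$ and
$\partial U$ has finite genus, or $j=1$ and
$\partial^{-1}U:=\{u\mid u'\in U\}$ has finite genus.
\end{defn}

The Krichever point of a torsion-free sheaf of rank one on an integral curve
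(\cite{SW}) has finite genus, as one sees by passing to the normalization. By
Serre duality, $(hA)^\perp$ is commensurable with $h^{-1}f'A$ for any
non-constant $f\in A$. Since $(\partial U)^\perp=\partial^{-1}(U^\perp)$, a
point $U$ is algebro-geometric of weight $j$ if and only if $U^\perp$ is
algebro-geometric of weight $1-j$.

The next criterion is an instance of Castelnuovo's method (compare \cite{BCZ}).
The product of two subspaces means the linear span of the products.

\begin{lem}\label{lem:castelnuovo}
Let $U$ be a rational point, and let $W_n\subseteq U_n$ ($n\gg0$) be an
increasing sequence of subspaces such that:
$$\dim W_n\geq n-O(1),\qquad \dim W_n\cdot W_n\leq 2n+O(1)$$
Then $U$ has finite genus.
\end{lem}

\begin{proof}
The variety $X_n=\operatorname{Proj}\bigoplus_iW_n^i$ is integral and
non-degenerate in ${\mathbb P}^r$, where $r=\dim W_n-1$. Recall that such a
variety imposes at least $3r$ conditions on quadrics if its dimension is at
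least two, and at least $r+1+\min(\deg X_n,2r-1)$ if it is a curve. (Take
general hyperplane sections and use the general position theorem,
\cite[III, \S\S1--2]{ACGH}.) So for $n\gg0$ the variety $X_n$ is a curve with
$r\leq\deg X_n\leq n+O(1)$. In particular $\deg X_{n+1}<2\deg X_n$, and the
projection $X_{n+1}\dashrightarrow X_n$ is birational.

Fix a non-zero $h\in W:=\bigcup W_n$. We have shown that $h^{-1}W$ generates
the function field of a smooth complete curve $C$. Since $W$ has finite
codimension in $U$, this field contains a series of order one. Thus $k((z))$ is
its completion at a point $p$.

Let $\Delta_n$ be the least divisor with
$h^{-1}W_n\subseteq H^0(C,\cO(\Delta_n))$. These divisors are effective and
increasing, $\deg\Delta_n=\deg X_n\leq n+O(1)$, and the multiplicity of
$\Delta_n$ at $p$ is at least $n-O(1)$. Hence their restrictions to $C-p$ are
eventually equal to a fixed $\Delta$, and $W\subseteq hH^0(C-p,\cO(\Delta))$.
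This is an inclusion between points of $\grv$, so it has finite codimension.
\end{proof}

\section{The Szeg\H o Kernel and its Variation}

\subsection{Stable points}

In \S\S3--5, $K$ is an algebraically closed extension of $k$ endowed with
$k$-derivations $D_m$ for all integers $m\geq m_0$. They act coefficientwise on
$E:=K((z))$, and they never lower the order of a series. We put:
$$\delta_m:=D_m+\xi_m\partial,\qquad
L_m:=D_m+\ell^j_m=\delta_m+j\xi_m'$$
Observe that $\delta_m$ is a derivation of $E$ that preserves $K$.

\begin{defn}
A point $U\in\grv(K)$ is stable of weight $j$ if $L_mU\subseteq U$ for all
$m\geq m_0$.
\end{defn}

By \eqref{eq:field}, the generic point of an invariant integral subscheme is
stable. If $U$ is stable of weight $j$, then $U^\perp$ is stable of weight
$1-j$. On each space, $L_m$ is understood with the weight of that space.

Kernels will be taken in the rings:
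$$\cA:=E\otimes_KE\ \subset\ \cF:=\operatorname{Frac}\cA\ \subset\
\cK:=\operatorname{Frac}K[[x,y]]\ \subset\ K((x))((y))$$
Thus $\cA\subset K[[x,y]][x^{-1},y^{-1}]$ consists of the kernels of finite
rank. For a point $U$ of a chart $\gr_I$, the \emph{Szeg\H o kernel} is:
$$S(x,y):=\sum_{i\in I}u_i(x)\,y^{-i-1}
\ \in\ \frac1{x-y}+K[[x,y]][x^{-1},y^{-1}]$$
It lies in $\cK$, and the expansion of $S^t$ in $K((x))((y))$ is
$-\sum_{s\notin I}v_s(x)y^s$. We also put $B:=S_y$.

\subsection{Variational formulae}

Consider the bilinear operator:
$$\mu(u,v):=(1-j)\,u'v-j\,uv'$$
We write $\mu^x$ or $\mu^y$ to indicate the variable in which it acts. One has:
\begin{equation}\label{eq:mu}
\begin{gathered}
\langle\ell^j_mu,v\rangle=\text{coefficient of $z^{m-2}$ in }\mu(u,v)\\
\mu(\ell^j_mu,v)+\mu(u,\ell^{1-j}_mv)=\ell^2_m\,\mu(u,v)
\end{gathered}
\end{equation}
The following is the algebraic form of the variational formulae of Rauch
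(\cite{R}) and Grinevich--Orlov (\cite{GO}).

\begin{lem}\label{lem:rauch}
Let $U$ be stable of weight $j$, and put
${\mathbb L}w:=\sum_{m\geq m_0}(L_mw)(x)\,y^{m-2}$. For $u\in U$ and
$v\in U^\perp$ one has, modulo $\cA$:
$${\mathbb L}u\equiv\mu^y\bigl(u(y),S\bigr),\qquad
{\mathbb L}v\equiv\mu^y\bigl(S^t,v(y)\bigr)$$
\end{lem}

\begin{proof}
For $c\in K$ we have
${\mathbb L}(cw)-c\,{\mathbb L}w=w(x)\sum_m(D_mc)y^{m-2}\in\cA$. So it suffices
to treat $u_i$ and $v_s$. Since $D_mu_i\in H_I$ and $L_mu_i\in U$:
$$L_mu_i=\Pi(\ell^j_mu_i)=\res_{y=0}S(x,y)\,(\ell^j_mu_i)(y)\,dy$$
By \eqref{eq:mu}, this is the coefficient of $y^{m-2}$ in $\mu^y(u_i(y),S)$.
The terms with $m<m_0$ are finite in number, so their sum lies in $\cA$. In the
same way:
$$L_mv_s=-\res_{y=0}S^t(x,y)\,(\ell^{1-j}_mv_s)(y)\,dy$$
is the coefficient of $y^{m-2}$ in $\mu^y(S^t,v_s(y))$.
\end{proof}

\subsection{Rationality of the kernel}

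The derivations $D_m$ are not known explicitly. They will be eliminated by
means of the following observation.

\begin{lem}\label{lem:separation}
Let $P$ be a polynomial in one variable over a field with a discrete valuation
that is trivial on $\Q$. If the valuation of $P(m)$ tends to $+\infty$ with
the integer $m$, then $P=0$.
\end{lem}

\begin{proof}
Otherwise, scale $P$ so that its coefficients are integral and its reduction is
non-zero. The reduction has only finitely many integer roots.
\end{proof}

\begin{thm}\label{thm:rational}
Let $U^1,\dots,U^r$ be stable points of non-zero weights $j_1,\dots,j_r$ with
pairwise distinct central charges. Let $N$ be the space of the
$(\nu^\alpha)\in\bigoplus_\alpha U^\alpha\otimes(U^\alpha)^\perp$ such that
$\sum_\alpha\mu(\nu^\alpha)$ is a Laurent polynomial.

Fix $\alpha$, and assume that the $\alpha$-th component of some element of $N$
is not trivial in weight $j_\alpha$. Then the kernel of $U^\alpha$ satisfies
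$S\in\cF$ if $j_\alpha\neq1$, and $B\in\cF$ if $j_\alpha=1$.
\end{thm}

\begin{proof}
\emph{Step 1: a linear relation.} Let $L_m$ act on tensors by the Leibniz rule.
By \eqref{eq:mu}, $\mu(L_m\nu)=(D_m+\ell^2_m)\mu(\nu)$, so $N$ is stable under
$L_m$. If $w$ is a Laurent polynomial, then
$\sum_m((D_m+\ell^2_m)w)(x)\,y^{m-2}$ is the sum of an element of $\cA$ and a
rational function of $x,y$. We multiply by $y^{m-2}$, sum over $m$ and $\alpha$,
and apply Lemma \ref{lem:rauch}. This gives, for every element of $N$:
\begin{equation}\label{eq:relation}
\sum_\alpha\bigl(\Phi(\nu^\alpha)+\Phi(\nu^\alpha)^t\bigr)\in\cF
\end{equation}
where, with the weight and the kernel of the corresponding point:
$$\Phi(\nu)=(1-j)^2\nu^t_yS_x+j^2\nu^t_xS_y
-j(1-j)\bigl(\nu^tS_{xy}+\nu^t_{xy}S\bigr)$$
For $j=1$ the summand of \eqref{eq:relation} is $q^tB+qB^t$, with $q=\nu_y$.

\emph{Step 2: the space of coefficients.} We attach a vector with entries in
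$\cF$ to each element of $N$. A component $\nu$ of weight $j\neq1$ contributes
two blocks $(\varphi,\varphi_x,\varphi_y,\varphi_{xy})$. One has $\varphi=\nu$
and weights $(a,b)=(j,1-j)$; the other has $\varphi=\nu^t$ and weights
$(a,b)=(1-j,j)$. A component of weight $1$ contributes the two entries
$q,q^t$. Let $\cJ$ be the $\cF$-span of all these vectors. The left hand side
of \eqref{eq:relation} defines an $\cF$-linear map with values in $\cK/\cF$,
and this map vanishes on $\cJ$.

On these vectors $L_m$ acts as:
$$D_m+\bigl(\xi_m(x)\partial_x+\xi_m'(x)\theta^x+\xi_m''(x)\eta^x\bigr)
+\bigl(\xi_m(y)\partial_y+\xi_m'(y)\theta^y+\xi_m''(y)\eta^y\bigr)$$
Here $D_m,\partial_x,\partial_y$ act entrywise, and on a block of weights
$(a,b)$:
\begin{align*}
\theta^x&=\operatorname{diag}(a,a+1,a,a+1),&
\eta^x(c_0,c_1,c_2,c_3)&=(0,ac_0,0,ac_2)\\
\theta^y&=\operatorname{diag}(b,b,b+1,b+1),&
\eta^y(c_0,c_1,c_2,c_3)&=(0,0,bc_0,bc_1)
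\end{align*}
On $q,q^t$ we have $\theta^x=\theta^y=1$ and $\eta^x=\eta^y=0$. By the Leibniz
rule, this operator preserves $\cJ$.

Let $w\in\cJ$, and let $\lambda$ be an $\cF$-linear form vanishing on $\cJ$. In
the identity $\lambda(L_mw)=0$, the terms coming from $D_m$ and from the second
bracket have $x$-adic valuation bounded below independently of $m$. The
remaining term is:
$$x^{-m}\bigl(x\lambda(\partial_xw)+(1-m)\lambda(\theta^xw)
+m(m-1)x^{-1}\lambda(\eta^xw)\bigr)$$
By Lemma \ref{lem:separation}, the three values of $\lambda$ are zero. The same
argument applies to $y$. Hence $\cJ$ is stable under each of
$\partial_x,\partial_y,\theta^x,\theta^y,\eta^x,\eta^y$.

\emph{Step 3: separation of the weights.} From now on we omit the index
$\alpha$. The operator $\eta^x\eta^y$ sends a block to $(0,0,0,ab\,\varphi)$,
with $ab\neq0$, and $\theta^x$ acts there by $a+1$. Suppose that
$j\neq\frac12,1$. Since the central charges are distinct, the value $a=1-j$
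belongs only to the block of $\nu^t$. Projecting onto the corresponding
eigenspace gives $\nu^tS\in\cF$. As $\nu\neq0$ for some element of $N$, we get
$S\in\cF$.

For $j=\frac12$ the same projection gives $\nu^tS+\nu S^t\in\cF$. For $j=1$ we
project instead onto the joint eigenspace $\theta^x=\theta^y=1$. It consists of
the entries $q,q^t$ alone, because every block has $a+b=1$ and $ab\neq0$. This
gives $q^tB+qB^t\in\cF$.

Put $(q,G)=(\nu,S)$ if $j=\frac12$, and $G=B$ if $j=1$. In both cases
$q^tG+qG^t\in\cF$. If the pairs $(q,q^t)$ span $\cF^2$, then $G\in\cF$.
Otherwise they span a line, which is stable under $\partial_x$ and
$\partial_y$. For a non-trivial $\nu$ the ratio $q^t/q$ is then constant, hence
equal to $\pm1$, and non-triviality determines the sign.

If $j=\frac12$, then $\nu^t=-\nu$ and $S-S^t\in\cF$. Moreover
$0\neq\nu\in\wedge^2(U\cap U^\perp)$. For $u\in U\cap U^\perp$, the two
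formulae of Lemma \ref{lem:rauch} give $\mu^y(u(y),S+S^t)\in\cA$. Two linearly
independent such $u$ have non-zero Wronskian, so $S+S^t\in\cA$. Hence
$S\in\cF$.

If $j=1$, then $q^t=q$ and $B+B^t\in\cF$. Since $q$ is a non-zero symmetric
element of $U\otimes\partial U^\perp$, there are $u\in U$ and $v\in U^\perp$
with $u=v'\neq0$. Now ${\mathbb L}u=\partial_x{\mathbb L}v$, and Lemma
\ref{lem:rauch} gives $B-B^t\in\cA$. Hence $B\in\cF$.
\end{proof}

\section{Poles of the Kernel and Tangent Hyperplanes}

In this section and the next, $U$ is a stable point of weight
$j\notin\Q_{\leq0}$. We put $G=S$ if $j\neq1$ and $G=B$ if $j=1$, and we assume
that $G\in\cF$.

\subsection{Polar primes}

Let $\fa=\{b\in\cA\mid bG\in\cA\}$ be the ideal of denominators of $G$, and let
$\fr$ be its radical. These ideals are non-zero. They are proper because $G$
has a pole along $x=y$. The minimal primes over $\fa$ will be called
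\emph{polar primes}. The ring $\cA$ is not noetherian, so we record the facts
that we need.

\begin{lem}\label{lem:dvr}\hfill
\begin{enumerate}
\item For a field $\kappa\supseteq K$, the only ideals of $\kappa\otimes_KE$
stable under $1\otimes\partial$ are $(0)$ and $(1)$.
\item If $\fp$ is a polar prime, then $\cA_\fp$ is a discrete valuation ring.
If $\varpi$ is a uniformizer, then $\varpi_y$ is a unit.
\end{enumerate}
\end{lem}

\begin{proof}
In a non-zero stable ideal, take a non-zero element of least tensor rank, and
multiply it by a unit so that one of its second factors is $1$. Its derivative
has smaller rank and therefore vanishes. So the element lies in
$\kappa\otimes1$, which proves (1).

For a finitely generated subfield $E_0$ of $E/K$, the ring
$\cA_0=E_0\otimes_KE_0$ is a regular noetherian domain, and $\cA$ is free over
it. If $E_0$ is large, then $G\in\operatorname{Frac}\cA_0$, and by flatness
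$\fa$ is generated by the locally principal ideal of denominators of $G$ in
$\cA_0$. By going down, $\fp\cap\cA_0$ is minimal over that ideal. So its local
ring is a discrete valuation ring. In characteristic zero the inclusions
between the rings $\cA_0$ have reduced fibres. Hence these valuation rings have
a common uniformizer, and their union $\cA_\fp$ is a discrete valuation ring.
Finally, if $\varpi_y$ were not a unit, $\fp$ would be stable under
$\partial_y$, contrary to (1).
\end{proof}

For a polar prime $\fp$, we denote its residue field by $\kappa$, and the
embeddings of the two factors of $\cA$ by $\iota_1,\iota_2\colon E\to\kappa$.

\subsection{Tangent hyperplanes}

Let $E_0$ be as in the last proof. The coefficients of $G$ as a series in $y$
lie in $E_0$. Up to non-zero constants, they are all the $u_i$ with at most one
exception. Therefore the field $K(U)\subset E$ is finitely generated.

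Consider the $E$-linear map:
$$\rho\colon E\otimes_KU\to E\oplus\Omega_{E/K},\qquad
c\otimes u\mapsto(cu,\,c\,du)$$
where $\Omega_{E/K}$ is the module of K\"ahler differentials of the abstract
field $E$. It has finite rank, because $K(U)$ is finitely generated. Its
kernel:
$$R:=\ker\rho\ \subset\ E\otimes_KU\ \subset\ \cA$$
is thus non-zero. Geometrically, the elements of $U$ are the homogeneous
coordinates of the generic point of a variety, and $R$ is the space of
hyperplanes tangent to it at that point.

\begin{prop}\label{prop:tangent}
For every $T\in R$ one has $(1-j)T_yS-jTS_y\in\cA$.
\end{prop}

\begin{proof}
Write $T=\sum c_i(x)u_i(y)$. Since $\sum c_i\,du_i$ vanishes in $\Omega_{E/K}$,
there is an identity $\sum c_i\,du_i=\sum b_l\,de_l$ in $\Omega_{E/k}$, with
finitely many $b_l\in E$ and $e_l\in K$. Using also $\sum c_iu_i=0$, we obtain:
$$\sum_ic_i\,L_mu_i=\sum_ic_i\,\delta_mu_i=\sum_lb_l\,D_me_l$$
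Hence $\sum c_i(x)\,{\mathbb L}u_i\in\cA$. Now apply Lemma \ref{lem:rauch}.
\end{proof}

The weight $j=1$ requires a further argument.

\begin{lem}\label{lem:double}
If $j=1$, then $B$ has a pole of order at least two along every polar prime.
\end{lem}

\begin{proof}
Let $\fp$ be a polar prime. Proposition \ref{prop:tangent} says that
$R\subseteq\fa\subseteq\fp$. So the map $E\otimes U\to\kappa$ factors through
$\rho$. This means that there are $c\in\kappa$ and a $K$-derivation
$\sigma\colon E\to\kappa$ along $\iota_1$ such that
$\iota_2(u)=c\,\iota_1(u)+\sigma(u)$ for all $u\in U$.

Let $\iota_1,\iota_2,\sigma$ act on the coefficients of series in $y$. They
map $\cA$ into $\cA_\kappa:=\kappa\otimes_KE\subset\kappa((y))$, and in the
fraction field of $\cA_\kappa$ we have:
\begin{equation}\label{eq:transitive}
\iota_2(B)=c\,\iota_1(B)+\sigma(B)
\end{equation}

We first show that there is $f\in E-K$ with $f(x)-f(y)\in\fr$. The ideals
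$\fr_i=\iota_i(\fr)\cA_\kappa$ are radical, the characteristic being zero. By
flatness, the ideal of denominators of $\iota_2(B)$ is
$\iota_2(\fa)\cA_\kappa$. For $b\in\fa$, the Leibniz rule gives
$\iota_1(b)^2\sigma(B)\in\cA_\kappa$. So \eqref{eq:transitive} implies that
$\fr_1\subseteq\fr_2$.

Choose a finite dimensional $K$-subspace $W\subset E$ with
$\fr\cap(E\otimes W)\neq0$, and a basis of $W$. The spaces
$\fr_i\cap(\kappa\otimes W)$ are the two scalar extensions of
$\fr\cap(E\otimes W)$. They have the same dimension, so they are equal. Hence
$\iota_1$ and $\iota_2$ agree on the entries of the reduced echelon basis of
$\fr\cap(E\otimes W)$. One of these entries, $f$, does not lie in $K$, since
otherwise $\fr$ would contain a unit. The choice of $f$ does not depend on
$\fp$. Therefore $\pi:=f(x)-f(y)$ lies in every polar prime, that is, in $\fr$.

Let $l\geq1$ be least such that $\pi^lB\in\cA$, and put
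$\bar\pi=\iota_1(\pi)=\iota_2(\pi)$. Multiplying \eqref{eq:transitive} by
$\bar\pi^{l+1}$ we get:
$$l\,\sigma(f)\,\iota_1(\pi^lB)\in\bar\pi\cA_\kappa$$
By faithful flatness and the minimality of $l$, this forces $\sigma(f)=0$.
Thus $\sigma(\pi)=0$.

Finally, consider the $\kappa$-linear Taylor homomorphism:
$$\Theta\colon\cA_\kappa\to\kappa[[\epsilon]],\qquad
1\otimes w\mapsto\sum_{n\geq0}\iota_2(w^{(n)})\frac{\epsilon^n}{n!}$$
It is injective by Lemma \ref{lem:dvr}.1, so it extends to the fraction fields.
The composition $\Theta\circ\iota_2$ is the substitution $y=x+\epsilon$
followed by $\iota_2$. Hence $\Theta(\iota_2B)=\epsilon^{-2}+\cdots$, and
$\Theta(\bar\pi)$ has a simple zero.

Suppose that $B$ has a simple pole along $\fp$. Since $\pi\in\fp$, there is
$b\in\cA-\fp$ with $b\pi B\in\cA$. As $\sigma(\pi)=0$, the right hand side of
\eqref{eq:transitive} lies in $\iota_1(b)^{-2}\bar\pi^{-1}\cA_\kappa$. The
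constant term of $\Theta(\iota_1b)$ is the class of $b$ in $\kappa$, which is
not zero. So $\Theta(\iota_2B)$ has at most a simple pole, a contradiction.
\end{proof}

\begin{thm}\label{thm:contact}
Every $T\in R$ vanishes to order at least two along every polar prime.
\end{thm}

\begin{proof}
For $j=1$ we have $TB\in\cA$, and Lemma \ref{lem:double} applies. Let $j\neq1$.
Let $T\neq0$ and $S$ have orders $b\geq0$ and $-e<0$ along $\fp$. Then:
$$(1-j)T_yS-jTS_y=TS\Bigl(\bigl(b+j(e-b)\bigr)\frac{\varpi_y}{\varpi}
+\text{an element of }\cA_\fp\Bigr)$$
If $b\leq e$, then $b+j(e-b)\neq0$ because $j\notin\Q_{\leq0}$. The expression
would then have order $b-e-1<0$, contrary to Proposition \ref{prop:tangent}.
Hence $b\geq e+1\geq2$.
\end{proof}

\section{Construction of the Curve}

\subsection{The Gauss map}

Choose a finite set $I_0\subset I$ such that the $\rho(u_i)$, $i\in I_0$, form
a basis of the image of $\rho$. Then $R$ has a unique basis of the form:
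\begin{equation}\label{eq:echelon}
1\otimes u_l-\sum_{i\in I_0}\gamma_{li}\otimes u_i\qquad(l\in I-I_0)
\end{equation}
The $\gamma_{li}$ are the coordinates of the Gauss map. Let $F\subset E$ be the
field that they generate over $K$.

\begin{prop}\label{prop:curve}
The field $F$ is the function field of a smooth complete curve $C$ over $K$,
and it is stable under the $\delta_m$. The order in $z$ defines a point
$p\in C$. If $f\in F-K$ is regular outside $p$, then $U$ is contained in a
finitely generated $K[f]$-submodule of $E$.
\end{prop}

\begin{proof}
The map $E\otimes\Omega_{K(U)/K}\to\Omega_{E/K}$ is injective. So
$F\subseteq K(U)$, and $F$ is finitely generated. Also $F\neq K$, because the
$u_i$ are linearly independent over $K$.

Let $\fp$ be a polar prime, and let $R_1,R_2\subset\kappa\otimes U$ be the
scalar extensions of $R$ by $\iota_1,\iota_2$. The space $R_2$ is the common
kernel of the $\kappa$-linear forms given by $u\mapsto\iota_2(u)$ and
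$u\mapsto\iota_2(\delta u)$, where $\delta$ runs over the $K$-derivations of
$E$. By Theorem \ref{thm:contact}, both $T$ and $(1\otimes\delta)T$ lie in
$\fp$ for all $T\in R$. Thus $R_1\subseteq R_2$. These spaces have the same
finite codimension, so they are equal. By \eqref{eq:echelon}, $\iota_1$ and
$\iota_2$ agree on $F$. Since this holds for every $\fp$:
\begin{equation}\label{eq:diagonal}
\gamma(x)-\gamma(y)\in\fr\qquad\text{for all }\gamma\in F
\end{equation}

Suppose that $\gamma_1,\gamma_2\in F$ are algebraically independent, and choose
a $K$-derivation $\delta$ of $E$ with $\delta\gamma_1=0$ and
$\delta\gamma_2=1$. The element $\gamma_1(x)-\gamma_1(y)$ is a uniformizer at
$\fp$, since its derivative in $y$ is a unit. It is killed by $1\otimes\delta$,
which therefore preserves $\fp\cA_\fp$. But $1\otimes\delta$ sends
$\gamma_2(x)-\gamma_2(y)$ to $-1$. This contradiction shows that $F$ has
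transcendence degree one.

The order in $z$ is a non-trivial valuation of $F$, so it defines a point $p$.
The series $f$ has a pole, and $(f(x)-f(y))^lG\in\cA$ for some $l$, by
\eqref{eq:diagonal}. Now use the expansion:
$$\frac1{f(x)-f(y)}=-\sum_{n\geq0}f(x)^nf(y)^{-n-1}$$
It shows that the coefficients of $G$ in $y$ lie in a finitely generated
$K[f]$-module. Hence so does $U$.

It remains to prove the stability of $F$. The operator
$\delta_m\otimes1+1\otimes L_m$ of $E\otimes_KU$ preserves $R$. Indeed, let
$\sum c_iu_i=0$ and $\sum c_i\,du_i=0$. Apply $L_m$ to the first relation and
the Lie derivative along $\delta_m$ to the second, and note that
$\sum c_i\,d(\xi_m'u_i)=0$. This gives the two relations for the image.
Applying the operator to \eqref{eq:echelon}, we see that
$\sum_{i\in I_0}\delta_m\gamma_{li}\otimes u_i$ is congruent modulo $R$ to an
element of $F\otimes U$. Hence $\delta_m\gamma_{li}\in F$.
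\end{proof}

\subsection{The structure of $U$}

Classically, a variety whose Gauss map has rank one is a cone over an
osculating scroll of a curve (see \cite{GH}). The first half of the next proof
establishes this normal form in our setting. The second half uses the familiar
fact that $\partial$ is the only invariant differential operator of positive
order between densities.

\begin{thm}\label{thm:structure}
There are an integer $d$, with $d=0$ or $d=j=1$, and a subspace
$M\subseteq\partial^{-d}U$ of finite codimension such that:
$$M\subseteq h\cdot H^0(C-p,\cO(\Delta))$$
for some $h\in E^*$ and some divisor $\Delta$. In particular,
$\dim M_n\cdot M_n\leq2n+O(1)$.
\end{thm}

\begin{proof}
Fix $f$ as in Proposition \ref{prop:curve}. The derivation
$\partial_f=\partial/f'$ preserves $F$. The $F$-span $FU\subset E$ has a finite
basis $\varphi_1,\dots,\varphi_r$. Write $u=\sum\lambda_i(u)\varphi_i$, and let
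$\Lambda\subset\Hom_K(U,F)$ be the $r$-dimensional $F$-space spanned by the
$\lambda_i$. We let $\partial_f$ act on $\Hom_K(U,F)$ by composition.

Let $\Lambda^{-1}\subset\Hom_K(U,F)$ be the annihilator of the elements
\eqref{eq:echelon}. Then $E\otimes_F\Lambda^{-1}\subset\Hom_K(U,E)$ is the
annihilator of $R$. It is spanned by the inclusion $U\to E$ and the
restrictions to $U$ of the $K$-derivations of $E$. Each such derivation is the
sum of a multiple of $\partial_f$ and an $F$-linear one. Hence
$\dim\Lambda^{-1}\leq r+1$. On the other hand, the inclusion is
$\sum\varphi_i\lambda_i$, and the restriction of $\partial_f$ is
$\sum\bigl((\partial_f\varphi_i)\lambda_i+\varphi_i\,\partial_f\lambda_i\bigr)$.
As the $\varphi_i$ are linearly independent over $F$, we get
$\Lambda+\partial_f\Lambda\subseteq\Lambda^{-1}$.

Define $\Lambda^0=\Lambda$ and
$\Lambda^{i+1}=\{\lambda\in\Lambda^i\mid\partial_f\lambda\in\Lambda^i\}$ for
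$i\geq0$. Then $\partial_f$ induces $F$-linear injections:
$$\Lambda^i/\Lambda^{i+1}\hookrightarrow\Lambda^{i-1}/\Lambda^i$$
so all these quotients have dimension at most one. The chain stops at a
$\partial_f$-stable subspace $\Lambda^\infty$. The values of a basis of
$\Lambda^\infty$ at any $u\in U$ solve one fixed system of linear differential
equations. Therefore the common kernel $U'\subseteq U$ of $\Lambda^\infty$ has
finite codimension, and in particular $\Lambda^\infty\neq\Lambda$.

Let $d\geq0$ be such that $\Lambda^d\neq\Lambda^{d+1}=\Lambda^\infty$, and
choose $w\in\Lambda^d-\Lambda^\infty$. Then
$w,\partial_fw,\dots,\partial_f^dw$ is a basis of $\Lambda/\Lambda^\infty$.
Consequently there is a differential operator of order $d$ over $E$ that sends
$w(u)$ to $u$ for all $u\in U'$. Write it as $P\circ h$, with $h\in E^*$ and
$P=\partial^d+\cdots$ monic, and put $M:=h\cdot w(U')$. Thus $P(M)=U'$.

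We now use stability. Define:
$$(\nabla_m\lambda)(u):=\delta_m(\lambda(u))-\lambda(L_mu)$$
The space $\Lambda$ is the dual of $FU$, so it is preserved by $\nabla_m$. On
$F$ the commutator $[\delta_m,\partial_f]$ is a $K$-derivation, hence an
$F$-multiple of $\partial_f$. By induction, $\nabla_m$ preserves every
$\Lambda^i$ with $i\geq0$. Hence $L_mU'\subseteq U'$, and on $U'$ the map
$\nabla_mw$ is an $F$-multiple of $w$. It follows that there is $e_m\in E$
such that:
$$L_m\circ P=P\circ(\delta_m+e_m)\qquad\text{on }M$$
The difference of the two sides is a differential operator over $E$. It kills
the infinite dimensional $K$-space $M$, so it is zero. The coefficient of
$\partial^d$ gives $e_m=(j-d)\xi_m'$, and the identity becomes:
$$D_m(P)=P\circ\ell_m^{j-d}-\ell^j_m\circ P$$
where $D_m$ acts on the coefficients of $P$.

The coefficients on the left have bounded poles. Those on the right are
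$z^{-m}$ times polynomials in $m$. By Lemma \ref{lem:separation}, the right
hand side vanishes for every $m\in\Z$. For $m=1$ this says that $P$ has
constant coefficients, and then $m=0$ gives $P=\partial^d$. Applying the
identity to $z^i$ with $0\leq i<d$, we get $i+(j-d)(1-m)=0$ for all large $m$.
Hence $d=0$ or $d=j=1$. Since $\partial^dM=U'$, the space $M$ has finite
codimension in $\partial^{-d}U$.

Finally, $w$ extends $F$-linearly to $FU$. By Proposition \ref{prop:curve},
$w(U)$ lies in a finitely generated $K[f]$-submodule of $F$. So its poles on
$C-p$ are bounded by a divisor $\Delta$. The last assertion follows from the
Riemann--Roch theorem.
\end{proof}

\section{Invariant Subschemes and Characterization of the Points of Finite
Genus}

\subsection{Invariant subschemes}

We allow several Grassmannians, since this is needed for the Mumford form. The
main case is $r=1$.

\begin{thm}\label{thm:main}
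Let $j_1,\dots,j_r\in k$ have pairwise distinct central charges. Let
$Z\subseteq\grv\times\dots\times\grv$ be an integral closed subscheme that is
invariant under $(\ell_m^{j_1},\dots,\ell_m^{j_r})$ for all sufficiently large
$m$. Then, for each $\alpha$, one of the following holds:
\begin{enumerate}
\item the $\alpha$-th component of every rational point of $Z$ is
algebro-geometric of weight $j_\alpha$;
\item $Z$ is invariant under $\fg_{j_\alpha}$ acting on the $\alpha$-th factor
alone.
\end{enumerate}
If $j_\alpha\neq0,\frac12,1$ and (2) holds, then the $\alpha$-th component of a
point of $Z$ can be moved freely in its connected component without leaving
$Z$.
\end{thm}

\begin{proof}
Applying $U\mapsto U^\perp$ in some of the factors, we may assume that no
weight lies in $\Q_{\leq0}$. Assume that (2) fails. Fix a rational point of $Z$
and a product of charts containing it, and let $\bar U$ be its $\alpha$-th
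component.

Let $K$ be an algebraic closure of the function field of $Z$. The flows define
derivations $D_m$ of $K$, and the components of the generic point are stable.
Let $U$ be the $\alpha$-th one. By \eqref{eq:conormal} and \eqref{eq:mu}, the
differential of every function in the ideal of $Z$ belongs to the space $N$ of
Theorem \ref{thm:rational}. Since (2) fails, the $\alpha$-th component of one
of these differentials is not trivial. Theorems \ref{thm:rational} and
\ref{thm:structure} now give $d$ and a subspace $M\subseteq\partial^{-d}U$ of
finite codimension with $\dim M_n\cdot M_n\leq2n+O(1)$.

We must specialize this to $\bar U$. By Chevalley's extension theorem, there is
a valuation ring $\cO$ of $K$, with residue field $k$, that dominates the local
ring of $Z$ at the given point. For $n\gg0$ there are increasing finite free
$\cO$-modules ${\mathcal V}_n\subset\cO((z))$ that span $(\partial^{-d}U)_n$
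and whose reductions inject into $(\partial^{-d}\bar U)_n$. For $d=0$ take the
span of the $u_i$ with $i\geq-n$. For $d=1$ take the span of the $u_i$ with
$i\geq-n-1$, pass to the direct summand where the residue vanishes, integrate,
and add the constants.

Finitely generated torsion-free $\cO$-modules are free, so
$M_n\cap{\mathcal V}_n$ is a direct summand of ${\mathcal V}_n$. The reductions
$W_n$ of these summands are increasing, and $\dim W_n=\dim M_n\geq n-O(1)$. The
rank of a matrix does not increase under reduction, so
$\dim W_n\cdot W_n\leq2n+O(1)$. By Lemma \ref{lem:castelnuovo},
$\partial^{-d}\bar U$ has finite genus. This proves (1).

For the last assertion, (2) says that the $\alpha$-th components of the
differentials vanish on $Z$. So the ideal of $Z$ in a product of charts is
stable under all partial derivatives in the variables of that factor. The claim
follows from Taylor's formula and the density of the charts.
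\end{proof}

\subsection{Closures of orbits}

\begin{thm}\label{thm:orbit}
Let $U$ be a rational point of $\gr^n(V)$ and let $j\in k$. The following
conditions are equivalent:
\begin{enumerate}
\item $U$ is algebro-geometric of weight $j$;
\item $Z_j(U)$ is strictly smaller than the closure of the $\fg_j$-orbit of
$U$.
\end{enumerate}
In particular, for $j\neq0,\frac12,1$ one has $Z_j(U)\neq\gr^n(V)$ if and only
if $U$ has finite genus.
\end{thm}

\begin{proof}
$2\implies1$ follows from Theorem \ref{thm:main}.

$1\implies2$. By duality we may assume that $j\neq0$. Let ${\mathbf U}$ be the
generic point of $Z_j(U)$, defined over the function field $K$. We show first
that the multiplication $\Sym^2{\mathbf U}\to K((z))$ is not injective, and
then that it would be injective if $Z_j(U)$ were invariant under $\fg_j$.

Let $\partial^{-d}U$ be commensurable with $M=hA$, where $d=0$ or $d=j=1$, and
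put $M'=M\cap\partial^{-d}U$. Give the quadruple $(U,M',M,A)$ the weights
$(j,j-d,j-d,0)$. It satisfies:
$$\partial^dM'\subseteq U,\qquad M'\subseteq M,\qquad A\cdot M\subseteq M$$
These conditions are expressed by the vanishing of residues, such as
$\langle au,v\rangle$ with $a\in A$, $u\in M$, $v\in M^\perp$. By
\eqref{eq:field} and the Leibniz rule, these residues generate a stable ideal.
So the conditions hold at the generic point of the closure of the orbit of the
quadruple, which lies over ${\mathbf U}$.

At that point, choose $f\in A$ with a pole. Since $fM\subseteq M$, reduction by
leading terms shows that $M_n$ lies in the span of the $f^a\varphi_l$ with
$0\leq a\leq n+O(1)$, for a fixed finite set of series $\varphi_l$. After
enlarging this set, the same holds for ${\mathbf U}_n$. Hence
$\dim{\mathbf U}_n\cdot{\mathbf U}_n=O(n)$, and this dimension is not affected
by extension of the field. So there is a relation $\sum c_{il}u_iu_l=0$, where
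$(c_{il})$ is a non-zero finite symmetric matrix over $K$.

Suppose now that $Z_j(U)$ is invariant under $\fg_j$. Choose a non-zero row
$i_0$ of the matrix, and put $Yw=\langle w,z^{-i_0-1}\rangle z^s$ with
$s\gg0$. Then $Y^*$ kills the $u_i$ that occur in the relation. One of $Y$,
$Y-Y^*$, $\partial(Y+Y^*)$ belongs to $\fg_j$. So for every large $s$ there is
$X\in\fg_j$ that sends $u_{i_0}$ to $z^s$ and kills the other $u_i$ in the
relation. Applying $D_X$ and using \eqref{eq:field}, we get:
$$2z^s\sum_lc_{i_0l}u_l=\sum_{i,l}(D_Xc_{il})\,u_iu_l$$
The left hand sides are non-zero and have unbounded order. The right hand sides
lie in a fixed finite dimensional space. This is a contradiction.
\end{proof}

Recall that $\tau_U(t)=\sum_\lambda\Omega_\lambda(U)\chi_\lambda(t)$, where the
$\chi_\lambda$ are the Schur polynomials and the $\Omega_\lambda$ are the
Pl\"ucker coordinates (\cite[\S5]{MP1}). Let ${\mathcal L}_m$ be the lift of
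the $m$-th flow of weight $j$, acting as a derivation on polynomials in the
$\Omega_\lambda$.

\begin{cor}\label{cor:tau}
Let $j\neq0,\frac12,1$. A rational point $U\in\gr^n(V)$ has finite genus if and
only if there is a homogeneous polynomial $Q$ in the $\Omega_\lambda$, not
identically zero on $\gr^n(V)$, such that $\tau_U$ satisfies:
$${\mathcal L}_{m_1}\cdots{\mathcal L}_{m_s}Q=0\qquad
\text{for all }s\geq0\text{ and }m_1,\dots,m_s\in\{1,2\}$$
\end{cor}

\begin{proof}
After trivializing the determinant bundle in a chart, the condition says that
the closure of the orbit of $U$ under $\ell^j_1,\ell^j_2$ is not $\gr^n(V)$.
These two operators generate all the $\ell^j_m$ with $m\geq1$. Apply Theorems
\ref{thm:main} and \ref{thm:orbit}.
\end{proof}

In the special weights the points with non-dense orbit can also be listed.
Weight $1$ is dual to weight $0$.

\begin{cor}\label{cor:special}
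Let $U$ be a rational point of $\gr^n(V)$.
\begin{enumerate}
\item $Z_{1/2}(U)\neq\gr^n(V)$ if and only if $U$ has finite genus or the form
$\langle u,v\rangle$ has finite rank on $U$.
\item $Z_0(U)\neq\gr^n(V)$ if and only if $U$ or $\partial U$ has finite genus,
or $1\in U$, or the form $\langle u,v'\rangle$ has finite rank on $U$.
\end{enumerate}
\end{cor}

\begin{proof}
A bound on the rank of the form defines a proper invariant closed subscheme,
and so does the condition $1\in U$ in weight $0$. Together with Theorem
\ref{thm:orbit}, this proves that the conditions are sufficient.

Conversely, suppose that the orbit is not dense and that $U$ is not
algebro-geometric. Some function in the ideal of $Z_j(U)$ has non-zero
differential $\nu$ at the generic point ${\mathbf U}$, and $\nu$ is trivial by
Theorem \ref{thm:main}. For $j=\frac12$ this gives
${\mathbf U}\cap{\mathbf U}^\perp\neq0$. For $j=0$ it gives $1\in{\mathbf U}$
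or $\partial{\mathbf U}\cap{\mathbf U}^\perp\neq0$. These intersections are
stable under the $L_m$ of weight $\frac12$ and $1$ respectively. When non-zero,
they therefore contain series of every sufficiently negative order, and the
form has finite rank on ${\mathbf U}$. A bound on the rank and the condition
$1\in{\mathbf U}$ are closed, so they pass to $U$.
\end{proof}

\subsection{Jacobians and Pryms}

Consider the isotropic Grassmannian:
$$\cI:=\{U\in\grv\mid1\in U,\ \partial U\subseteq U^\perp\}$$
It contains $\M_\infty$, by the residue theorem. Isotropic subspaces of this
kind underlie the extended abelian varieties of Arbarello and De Concini
(\cite{ADC}).

\begin{cor}\label{cor:prym}
Let $Z\subseteq\cI$ be an integral closed subscheme, invariant under the flows
of weight $0$, which is not an irreducible component of $\cI$. Then every
rational point of $Z$ is commensurable with one of the following spaces:
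\begin{enumerate}
\item the ring of regular functions on $C-p$, for a smooth complete curve $C$;
\item the space of anti-invariant regular functions on a double cover of $C-p$,
possibly ramified.
\end{enumerate}
\end{cor}

\begin{proof}
Let $U\in Z$ be a rational point with set of orders $I$. Then
$I\cap(-I)=\{0\}$. In $\gr_I$ the equations of $\cI$ are $a_{0s}=0$ and, for
$i<l$ in $I-\{0\}$:
$$\langle u_i,u_l'\rangle=l\,a_{i,-l}-i\,a_{l,-i}
+\sum_{s,-s\notin I}s\,a_{i,-s}\,a_{ls}=0$$
They eliminate the variables $a_{0s}$ and $a_{l,-i}$, so $\cI\cap\gr_I$ is an
affine space. At a point of $\cI$ their differentials are $1\otimes v_s$ and
$u_i\otimes u_l'-u_l\otimes u_i'$, and these span the trivial tensors of
$U\otimes U^\perp$. If $Z$ were invariant under $\fg_0$, its ideal in this
affine space would thus be stable under all partial derivatives. It would be
zero, and $Z$ would be a component of $\cI$.

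By Theorem \ref{thm:main}, $U$ or $\partial U$ has finite genus. Since
$\partial U$ is commensurable with $U^\perp$, in both cases $U$ is
commensurable with some $hA$. Let $F$ be the fraction field of $A$, and let
$f\in A$ be non-constant. For $a$ in a subspace of finite codimension of $A$ we
have $(ha)'\in h^{-1}f'F$, that is:
$$(h\,\partial_fh)\,a+h^2\,\partial_fa\in F$$
Two linearly independent such $a$ show that $h^2\in F$. If $h\in F$ we are in
the first case. Otherwise $F(h)$ is the function field of the double cover.
\end{proof}

\subsection{The Mumford form}

The differentials and the quadratic differentials on $C-p$ define a point of
$\grv\times\grv$, with weights $(1,2)$. Over the moduli space of smooth curves,
the Mumford form is a Virasoro invariant trivialization of
$\Det^{-13}\boxtimes\Det$ (\cite{K,BS}; see \cite{MV} for an exposition).

\begin{cor}\label{cor:mumford}
Let $Z\subseteq\grv\times\grv$ be an integral closed subscheme, invariant under
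the flows of weights $(1,2)$. Assume that $\Det^{-13}\boxtimes\Det$ has a
non-zero rational section $s$ on $Z$ that is an eigenvector of every lifted
flow. Then the second component of every rational point of $Z$ has finite
genus.
\end{cor}

\begin{proof}
The ideals of denominators of $s$ and of $s^{-1}$ are stable. Their product
defines an invariant closed subscheme $Z'\subset Z$, supported where $s$ is not
a generator.

Suppose that the conclusion fails. By Theorem \ref{thm:main}, $Z$ is a union of
sets $\{U^1\}\times\gr^n(V)$. After extending $k$, there is a rational point
$(U^1,U^2)\in Z-Z'$. A function that vanishes on $Z'$ and not at this point
involves only finitely many coordinates of $U^2$. Changing the others, we may
assume that the basis of $U^2$ is algebraically independent over $k$. Then
$U^2$ does not have finite genus.

Choose $W\subset U^2\subset W'$ with both inclusions of codimension one. The
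points between $W$ and $W'$ form a projective line on which $\Det$ has non-zero
degree. So this line contains a point $\tilde U^2$ with
$(U^1,\tilde U^2)\in Z'$. It is commensurable with $U^2$, so it does not have
finite genus. Applying Theorem \ref{thm:main} to the closure of the orbit of
$(U^1,\tilde U^2)$, we get $\{U^1\}\times\gr^n(V)\subseteq Z'$. This
contradicts the choice of $(U^1,U^2)$.
\end{proof}

\begin{rem}
Commensurability cannot be removed from the statements. If an arbitrary series
is adjoined to a point of $\M_\infty$, the resulting subspace is in general not
a Krichever point, and its orbit is not dense by Theorem \ref{thm:orbit}. Note
also that the results concern the Zariski topology. They do not exclude
invariant loci of infinite genus defined by conditions of convergence.
\end{rem}

\begin{rem}
We have not determined $Z_j(U)$ when $U$ is algebro-geometric; we have shown
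only that all its rational points are algebro-geometric. It also remains to
extend Theorem \ref{thm:main} to factors with equal central charges, and to
positive characteristic, where the Lie algebra should be replaced by the formal
group of \cite{MP2}.
\end{rem}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris,
\emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[ADC]{ADC} E. Arbarello, C. De Concini, \emph{Abelian varieties,
infinite-dimensional Lie algebras, and the heat equation}, Proc. Sympos. Pure
Math. \textbf{53} (1991), 1--31.

\bibitem[ADKP]{ADKP} E. Arbarello, C. De Concini, V. Kac, C. Procesi,
\emph{Moduli spaces of curves and representation theory}, Comm. Math. Phys.
\textbf{117} (1988), 1--36.

\bibitem[BCZ]{BCZ} C. Bachoc, A. Couvreur, G. Z\'emor, \emph{Towards a function
field version of Freiman's theorem}, Algebr. Comb. \textbf{1} (2018), 501--521.

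\bibitem[BS]{BS} A. Beilinson, V. Schechtman, \emph{Determinant bundles and
Virasoro algebras}, Comm. Math. Phys. \textbf{118} (1988), 651--701.

\bibitem[D]{D} J. Dixmier, \emph{Enveloping algebras}, Grad. Stud. Math. 11,
Amer. Math. Soc., 1996.

\bibitem[GH]{GH} P. Griffiths, J. Harris, \emph{Algebraic geometry and local
differential geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979),
355--452.

\bibitem[GO]{GO} P. G. Grinevich, A. Yu. Orlov, \emph{Virasoro action on
Riemann surfaces, Grassmannians, $\det\bar\partial_j$ and Segal--Wilson
$\tau$-function}, in: Problems of modern quantum field theory, Springer, 1989,
86--106.

\bibitem[K]{K} M. Kontsevich, \emph{The Virasoro algebra and Teichm\"uller
spaces}, Funct. Anal. Appl. \textbf{21} (1987), 156--157.

\bibitem[Ma]{Ma} Yu. I. Manin, \emph{Critical dimensions of the string theories
and the dualizing sheaf on the moduli space of (super) curves}, Funct. Anal.
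Appl. \textbf{20} (1986), 244--246.

\bibitem[MV]{MV} K. A. Maxwell, A. A. Voronov, \emph{Toward the universal
Mumford form on Sato Grassmannians}, arXiv:2412.18570.

\bibitem[Mo]{Mo} A. Morozov, \emph{String theory and the structure of universal
module space}, Phys. Lett. B \textbf{196} (1987), 325--328.

\bibitem[Mul]{Mul} M. Mulase, \emph{Cohomological structure in soliton
equations and Jacobian varieties}, J. Differential Geom. \textbf{19} (1984),
403--430.

\bibitem[MP1]{MP1} J. M. Mu\~noz Porras, F. J. Plaza Mart\'{\i}n,
\emph{Equations of the moduli of pointed curves in the infinite Grassmannian},
J. Differential Geom. \textbf{51} (1999), 431--469; alg-geom/9711022.

\bibitem[MP2]{MP2} J. M. Mu\~noz Porras, F. J. Plaza Mart\'{\i}n,
\emph{Automorphism group of $k((t))$: applications to the bosonic string},
Comm. Math. Phys. \textbf{216} (2001), 609--634; hep-th/9903250.

\bibitem[PS]{PS} A. V. Petukhov, S. J. Sierra, \emph{The Poisson spectrum of
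the symmetric algebra of the Virasoro algebra}, Compos. Math. \textbf{159}
(2023), 933--984; arXiv:2106.02565.

\bibitem[R]{R} H. E. Rauch, \emph{Weierstrass points, branch points, and moduli
of Riemann surfaces}, Comm. Pure Appl. Math. \textbf{12} (1959), 543--560.

\bibitem[SW]{SW} G. Segal, G. Wilson, \emph{Loop groups and equations of KdV
type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

\bibitem[Sh]{Sh} T. Shiota, \emph{Characterization of Jacobian varieties in
terms of soliton equations}, Invent. Math. \textbf{83} (1986), 333--382.

\end{thebibliography}

\end{document}
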